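\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\show}{}
\newcommand{\Show}{\mathsf{show}}
\newcommand{\Swap}{\mathsf{swap}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\title{Tight Memory and Time Bounds for Partially Observable\\ Markov Decision Processes with $\omega$-Regular Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

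\begin{abstract}
We study whether a finite-memory strategy can satisfy an $\omega$-regular objective with probability~1 (almost-sure winning), or with positive probability, in a partially observable Markov decision process (POMDP). For $n$ states and a parity objective with $d$ priorities, Chatterjee, Chmelik and Tracol showed that memory and time $2^{O(dn)}$ suffice. We remove the dependence on $d$ and determine the base of the exponential. The worst-case memory is $\Theta(3^n)$ for almost-sure winning and $\Theta(2^n)$ for positive winning. Up to polynomial factors, the two problems can be decided in time $3^{n+o(n)}$ and $2^{n+o(n)}$, and both bases are optimal under the Strong Exponential Time Hypothesis. For Muller objectives with $d$ colors the known bounds were doubly exponential in $d$. We show that almost-sure winning has worst-case memory $\bigl(\Theta(\min\{2^d/\sqrt d,\,n\})\bigr)^n$ and can be decided in time $2^{O(dn)}$, which is optimal under the Exponential Time Hypothesis. The memory bounds extend to pure strategies at the cost of a factor polynomial in $n$.
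\end{abstract}

\section{Introduction}

\noindent{\bf POMDPs and $\omega$-regular objectives.}
A \emph{partially observable Markov decision process (POMDP)} describes a controller that acts on a stochastic system and sees only an observation of its state. In verification, the desired behavior is usually an $\omega$-regular set of paths, given as a condition on the colors that occur infinitely often. A \emph{Muller} objective is an arbitrary such condition. A \emph{parity} objective uses numbers (priorities) as colors and asks that the least recurring one be even.

\para{Qualitative analysis under finite-memory strategies.}
Qualitative analysis asks whether the controller can meet the objective with probability~1 (\emph{almost-sure winning}) or with nonzero probability (\emph{positive winning}). For unrestricted strategies, both questions are undecidable with parity objectives~\cite{BBG08}. For strategies with finite memory they are decidable. Two quantities then matter: the size of the smallest winning controller, and the time needed to decide whether there is one.

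\para{Previous results.}
Let $n$ be the number of states and $d$ the number of priorities or colors. Chatterjee, Chmelik and Tracol~\cite{CCT} proved that finite-memory qualitative analysis of parity objectives is EXPTIME-complete, with memory $2^{3dn}$ and time $2^{O(dn)}$. Their bounds for Muller objectives are doubly exponential in $d$. Chatterjee, Chmel\'ik, Gupta and Kanodia~\cite{CCGK} observed that for almost-sure coB\"uchi objectives it is enough to store the set of possible states and one recurrence bit for each of them, which leaves three possibilities per state. They handle parity objectives through the reduction of~\cite{CCT}, which multiplies the number of states by $\Theta(d)$, so the exponent remains of order $dn$. Chatterjee, Doyen, Nain and Vardi~\cite{CDNV} extended EXPTIME-completeness and exponential memory to games against a perfectly informed opponent. More recent work obtains decidability for unrestricted strategies in subclasses, such as revealing POMDPs~\cite{BFG,ACLS}. Exponential memory is necessary already for reachability and safety~\cite{CDH}. To our knowledge, neither the true dependence on $d$ nor the base of the exponential was known.

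\para{Our contributions.}
We give matching upper and lower bounds, summarized in Tables~\ref{tab:mem} and~\ref{tab:time}.
\begin{enumerate}
\item \emph{(Strategy complexity).} For parity objectives with any number of priorities, $3^n$ memory states suffice for almost-sure winning and $2^n+n$ for positive winning. Both bounds are tight up to a constant factor, already for two priorities. The second bound holds for all Muller objectives. For almost-sure winning of Muller objectives, $(n+2)^n$ memory states always suffice, and the worst case with $d$ colors is $\bigl(\Theta(\min\{2^d/\sqrt d,n\})\bigr)^n$. Pure strategies need only a factor $\poly(n)$ more memory.
\item \emph{(Computational complexity).} Up to polynomial factors, we decide almost-sure and positive winning for parity objectives in deterministic time $3^{n+o(n)}$ and $2^{n+o(n)}$. Neither base can be lowered under the Strong Exponential Time Hypothesis (SETH). For Muller objectives we obtain time $2^{O(dn)}$, hence EXPTIME-completeness even when the objective is given by a circuit. Under the Exponential Time Hypothesis (ETH), time $2^{o(dn)}$ is impossible for almost-sure winning.
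\end{enumerate}

\noindent{\em Technical contributions.}
We start from the idea of~\cite{CCT}: merge the memory states of a winning strategy that agree on some information about recurrent classes. The main observation is that this information need not keep the classes apart. Classes may be fused whenever the union of their color sets is again winning, and for parity objectives it always is. Thus the three values used in~\cite{CCGK} for coB\"uchi objectives suffice for all parity objectives, with no reduction. For Muller objectives we also give a strategy that stores no colors at all. It keeps groups of states ordered by age, as in Safra's construction~\cite{Safra}, and recovers their recurrent classes by a lexicographic rule. The algorithm is a single greatest fixpoint. We evaluate it with decremental reachability~\cite{BCK}; decremental graph algorithms were used in a similar way for fully observable MDPs in~\cite{CDHS}. The lower bounds force a controller without observations to run a counter.

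\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Upper bound in~\cite{CCT} & New upper bound & New lower bound\\
\hline\hline
Parity, almost-sure & $2^{3dn}$ & $3^n$ & $3^{n-4}-2^{n-4}$\\
Parity, positive & $2^{3dn}$ & $2^n+n$ & $2^{n-3}-1$\\
Muller, almost-sure & $2^{(2^d+2)n}$ & $\bigl(\min\{\binom{d}{\lfloor d/2\rfloor},n\}+2\bigr)^n$ & $\bigl(\Omega(\min\{2^d/\sqrt d,n\})\bigr)^n$\\
Muller, positive & $2^{(2^d+2)n}$ & $2^n+n$ & $2^{n-3}-1$\\
\hline
\end{tabular}
\caption{Strategy complexity: number of memory states.}\label{tab:mem}
\end{table}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Upper bound in~\cite{CCT} & New upper bound & Ruled out\\
\hline\hline
Parity, almost-sure & $2^{O(dn)}$ & $3^{n+o(n)}$ & $(3-\varepsilon)^n$ (SETH)\\
Parity, positive & $2^{O(dn)}$ & $2^{n+o(n)}$ & $(2-\varepsilon)^n$ (SETH)\\
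Muller, almost-sure & $2^{O(d!\,d^2n)}$ & $2^{O(dn)}$ & $2^{o(dn)}$ (ETH)\\
Muller, positive & $2^{O(d!\,d^2n)}$ & $2^{n+d+o(n)}$ & $(2-\varepsilon)^n$ (SETH)\\
\hline
\end{tabular}
\caption{Computational complexity, up to factors polynomial in the input size.}\label{tab:time}
\end{table}

\section{Definitions}

We use the model of~\cite{CCT}. We write $[k]=\{1,\dots,k\}$, $\distr(X)$ for the set of probability distributions on a finite set $X$, and $\Supp$ for the support of a distribution.

\begin{definition}[POMDP]
A \emph{POMDP} $G=(S,A,\delta,\mathcal O,\gamma,s_0)$ consists of finite sets $S$, $A$ and $\mathcal O$ of states, actions and observations, a transition function $\delta:S\times A\to\distr(S)$, an observation function $\gamma:S\to\mathcal O$, and an initial state $s_0$. It is \emph{blind} if no transition enters $s_0$ and all other states have the same observation.
\end{definition}

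Throughout, $n=|S|$. For $X\subseteq S$, let $\Post(X,a,o)$ be the set of states with observation $o$ that belong to $\Supp(\delta(s,a))$ for some $s\in X$. Only supports will matter. When we list several successors or choices, the distribution on them is uniform.

\begin{definition}[Finite-memory strategy]
A \emph{finite-memory strategy} $\sigma=(\sigma_u,\sigma_n,M,m_0)$ consists of a finite set $M$ of memory states, an initial memory state $m_0$, an action selection function $\sigma_n:M\to\distr(A)$, and an update function $\sigma_u:M\times\mathcal O\times A\to\distr(M)$. It is \emph{pure} if both functions are deterministic.
\end{definition}

At state $s$ with memory $m$, an action $a$ is drawn from $\sigma_n(m)$, the next state $t$ from $\delta(s,a)$, and the next memory state from $\sigma_u(m,\gamma(t),a)$. This defines a Markov chain $G\restr\sigma$ on $S\times M$ with initial state $(s_0,m_0)$. Values of $\sigma_n$ and $\sigma_u$ that no play uses are left unspecified.

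\para{Objectives.}
Let $\col:S\to D$ be a coloring and $d=|D|$. Unused colors can be dropped, so we assume $d\le n$. A \emph{Muller} objective is a family $\F$ of subsets of $D$. A play satisfies it if the set of colors seen infinitely often is in $\F$. The following are special cases.
\begin{itemize}
\item \emph{Parity:} $D\subseteq\mathbb N$, and $C\in\F$ iff $C\neq\emptyset$ and $\min C$ is even. Two priorities suffice to express \emph{B\"uchi} objectives (visit a target set infinitely often) and \emph{coB\"uchi} objectives (visit a set of bad states finitely often).
\item \emph{Streett} and \emph{Rabin:} given pairs $(E_i,F_i)$ of color sets, the Rabin family contains $C$ iff for some $i$ the set $C$ meets $E_i$ and misses $F_i$. The Streett family is its complement.
\end{itemize}
A family is \emph{union-closed} if it contains the union of any two of its members. Let $\kappa(\F)$ be the least $k\ge1$ such that $\F$ is a union of $k$ union-closed families. Then $\kappa=1$ for parity and Streett objectives, and $\kappa\le k$ for Rabin objectives with $k$ pairs. Chains are union-closed, and the subsets of $D$ can be partitioned into $\binom{d}{\lfloor d/2\rfloor}$ chains~\cite{BTK}. Hence $\kappa(\F)\le\binom{d}{\lfloor d/2\rfloor}$ for every $\F$.

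\para{Winning modes.}
A strategy is \emph{almost-sure winning} if the objective holds with probability~1, and \emph{positive winning} if it holds with nonzero probability. From now on all strategies have finite memory, and the \emph{almost-sure} and \emph{positive problems} ask whether a winning one exists.

We use two earlier results, both only in Section~\ref{sec:time}.

\begin{theorem}[\cite{CDH,CCT} and \cite{BCK}]\label{thm:known}
The following assertions hold.
\begin{enumerate}
\item The almost-sure and positive problems are EXPTIME-hard for parity objectives with two priorities.
\item There is a deterministic algorithm that, given a directed graph with $m$ edges that undergoes edge deletions, explicitly maintains the set of vertices reachable from a fixed source in total time $m\cdot e^{O((\log m)^{5/6}\log\log m)}$.
\end{enumerate}
\end{theorem}

\section{Strategy Complexity for Muller Objectives}\label{sec:muller}

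We prove two upper bounds, one in terms of $\kappa(\F)$ and one that does not depend on the objective. We then remove randomization and give a lower bound. The results are collected in Theorem~\ref{thm:muller}.

\subsection{Basic properties of Markov chains}

An \emph{edge} of a Markov chain is a transition of positive probability. A set of states is \emph{closed} if no edge leaves it. A \emph{recurrent class} is a bottom strongly connected component, and a state is \emph{recurrent} if it belongs to one. Every nonempty closed set contains a recurrent class. With probability~1 a finite chain enters a recurrent class and then takes each of its edges infinitely often.

A state $(s,m)$ of $G\restr\sigma$ has color $\col(s)$. A recurrent class is \emph{winning} if its set of colors is in $\F$. So $\sigma$ is almost-sure winning iff all reachable recurrent classes are winning, and positive winning iff one of them is. We call a closed set \emph{good} if all recurrent classes inside it are winning.

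In a blind POMDP, the memory states and actions evolve independently of the states. They follow the \emph{memory graph} of $\sigma$. This graph has an edge $m\xrightarrow{a}m'$ if $a\in\Supp(\sigma_n(m))$ and $m'\in\Supp(\sigma_u(m,o,a))$, where $o$ is the common observation.

\subsection{Upper bound by markings}\label{sec:markings}

Fix union-closed families $\F_1,\dots,\F_k$ whose union is $\F$. The set of \emph{labels} is $\Lambda=\{\bot,0,1,\dots,k\}$. It is ordered by $\bot<0<j$ for all $j\in[k]$, and distinct positive labels are incomparable. The label $\bot$ marks a state that cannot be the current one. The label $j\ge1$ marks a state that is committed to the family $\F_j$, and $0$ marks a state that is not yet committed.

A \emph{marking} is a map $\lambda:S\to\Lambda$, and markings are ordered pointwise. We write $\langle s\mapsto j\rangle$ for the marking with value $j$ at $s$ and $\bot$ elsewhere. For an action $a$ and an observation $o$, put
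\[
\lambda^{a,o}(t)=\sup\{\lambda(s)\mid t\in\Post(\{s\},a,o)\},\qquad\text{with }\sup\emptyset=\bot .
\]
The marking $\lambda^{a,o}$ is undefined if one of these sets contains two distinct positive labels.

\begin{definition}[Marking graph]
Let $W$ be a set of markings. An action $a$ is \emph{allowed} at $\lambda\in W$ if $\lambda^{a,o}$ is defined and belongs to $W$ for every $o$. The vertices of the graph $H(W)$ are the pairs $(s,\lambda)$ with $\lambda\in W$ and $\lambda(s)\ne\bot$. Such a vertex has color $\col(s)$ and label $\lambda(s)$. There is an edge $(s,\lambda)\to(t,\mu)$ if some action $a$ allowed at $\lambda$ satisfies $t\in\Supp(\delta(s,a))$ and $\mu\ge\lambda^{a,\gamma(t)}$.
\end{definition}

Labels do not decrease along edges. Let $\Col(v)$ be the set of colors of the vertices reachable from $v$ by a nonempty path.

\begin{definition}[Certificate]
A vertex $v=(s,\lambda)$ of $H(W)$ is \emph{justified} if either
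\begin{enumerate}
\item $\lambda(s)=0$ and $v$ has a path to a vertex with a positive label; or
\item $\lambda(s)=j\ge1$ and some $C\in\F_j$ satisfies $\col(s)\in C\subseteq\Col(v)$.
\end{enumerate}
The set $W$ is a \emph{certificate} if all vertices of $H(W)$ are justified.
\end{definition}

\begin{lemma}\label{lem:sound}
Let $W$ be a certificate and $(s,\lambda)$ a vertex of $H(W)$. Then there is a strategy with memory set $W$ and initial memory $\lambda$ that is almost-sure winning from $s$.
\end{lemma}
\begin{proof}
A justified vertex has an outgoing edge, so its marking has an allowed action. At memory $\lambda'$ the strategy plays all allowed actions. After action $a$ and observation $o$, it updates to all $\mu\in W$ with $\mu\ge(\lambda')^{a,o}$. The vertices of $H(W)$ form a closed set of the resulting chain, and the edges of the chain on this set are those of $H(W)$.

Let $R$ be a recurrent class in $H(W)$, with color set $C_R$. By condition~1, $R$ has a vertex with a positive label $j$. Labels do not decrease, so all vertices of $R$ have label $j$. Moreover $\Col(v)=C_R$ for all $v\in R$. By condition~2, every color of $C_R$ lies in a member of $\F_j$ that is contained in $C_R$. Thus $C_R$ is a union of members of $\F_j$, and so $C_R\in\F_j$.
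\end{proof}

\begin{lemma}\label{lem:complete}
Let $U$ be a good set of $G\restr\sigma$, and let $(s_1,m_1)\in U$.
\begin{enumerate}
\item Some certificate contains $\langle s_1\mapsto0\rangle$.
\item If $U$ is a recurrent class whose color set is in $\F_j$, then some certificate $W\subseteq\{\bot,j\}^S$ contains $\langle s_1\mapsto j\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each recurrent class in $U$ an index $i$ such that its color set is in $\F_i$; in case~2 use $j$. For $m\in M$ define a marking $\lambda_m$ as follows. If $(s,m)\notin U$, then $\lambda_m(s)=\bot$. If $(s,m)\in U$ is recurrent, then $\lambda_m(s)$ is the index of its class. Otherwise $\lambda_m(s)=0$. Every edge $(s,m)\to(t,m')$ of $G\restr\sigma$ satisfies $\lambda_m(s)\le\lambda_{m'}(t)$.

Let $W$ consist of all markings that are below some $\lambda_m$. In case~2 keep only those with values in $\{\bot,j\}$. Then $W$ contains every $\lambda_m$ and the marking named in the statement.

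Let $\lambda\in W$ with $\lambda\le\lambda_m$, and let $a\in\Supp(\sigma_n(m))$. For every $o$ and every $m'\in\Supp(\sigma_u(m,o,a))$, the inequality above shows that $\lambda^{a,o}$ is defined and is below $\lambda_{m'}$. Hence $a$ is allowed at $\lambda$. It follows by induction that, if $\lambda(s)\neq\bot$, every path $(s,m)\to(t_1,m'_1)\to(t_2,m'_2)\to\cdots$ of $G\restr\sigma$ gives a path
\[
(s,\lambda)\to(t_1,\lambda_{m'_1})\to(t_2,\lambda_{m'_2})\to\cdots
\]
of $H(W)$.

If $\lambda(s)=0$, then $(s,m)\in U$. A nonempty path from $(s,m)$ to a recurrent state then shows that $(s,\lambda)$ is justified. If $\lambda(s)=i\ge1$, then $\lambda_m(s)=i$, so $(s,m)$ lies in a recurrent class with a color set $C\in\F_i$. The paths within this class give $\col(s)\in C\subseteq\Col((s,\lambda))$.
\end{proof}

\begin{lemma}\label{lem:char}
The following assertions hold.
\begin{enumerate}
\item An almost-sure winning strategy exists iff some certificate contains $\langle s_0\mapsto0\rangle$. In that case $(k+2)^n$ memory states suffice.
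\item A positive winning strategy exists iff, for some $j\in[k]$ and some state $s$ reachable from $s_0$ in $G$, some certificate $W\subseteq\{\bot,j\}^S$ contains $\langle s\mapsto j\rangle$. In that case $2^n+n$ memory states suffice.
\end{enumerate}
\end{lemma}
\begin{proof}
For item~1, apply Lemma~\ref{lem:complete} to the set of reachable states of $G\restr\sigma$, and use Lemma~\ref{lem:sound} for the converse. For item~2, apply Lemma~\ref{lem:complete} to a reachable winning recurrent class. Conversely, play the actions along a shortest path from $s_0$ to $s$, which takes fewer than $n$ memory states, and then switch to the strategy of Lemma~\ref{lem:sound}. With positive probability the switch happens at $s$.
\end{proof}

\subsection{Upper bound independent of the objective}

When $\kappa(\F)$ is much larger than $n$, it is cheaper to remember which states belong together than to remember their labels. Fix an almost-sure winning strategy $\sigma$. Let $U$ be the set of reachable states of $G\restr\sigma$, and let $R_1,R_2,\dots$ be the recurrent classes in $U$.

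\begin{definition}[Record]
A \emph{record} is a tuple $x=(B;P_1,\dots,P_r)$, where $B\subseteq S$, $r\ge0$, and the \emph{blocks} $P_i$ are disjoint nonempty subsets of $B$. A memory state $m$ \emph{realizes} $x$ with vector $(\ell_1,\dots,\ell_r)$ if $B\times\{m\}\subseteq U$ and $P_i\times\{m\}\subseteq R_{\ell_i}$ for all $i$. For a realizable record $x$, let $\ell(x)$ be the lexicographically least such vector. The memory states that realize $x$ with vector $\ell(x)$ are its \emph{best realizers}.
\end{definition}

Each state is outside $B$, or in $B$ but in no block, or in one of at most $n$ blocks. So there are at most $(n+2)^n$ records.

\para{Updating a record.}
The record $x^{a,o}$ has first component $\Post(B,a,o)$. Its blocks are the nonempty sets among
\[
P_i'=\Post(P_i,a,o)\setminus\bigcup_{h<i}\Post(P_h,a,o)\qquad(i=1,\dots,r),
\]
in this order. We say that block $i$ is \emph{deleted} if $P_i'=\emptyset$. Since $U$ and the recurrent classes are closed, the following holds.
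\begin{itemize}
\item[(A)] Let $m$ be a best realizer of $x$, let $a\in\Supp(\sigma_n(m))$, and let $m'\in\Supp(\sigma_u(m,o,a))$. Then $m'$ realizes $x^{a,o}$, with the vector obtained from $\ell(x)$ by removing the entries of the deleted blocks.
\end{itemize}
Let $y$ be a realizable record, and let $t$ be a state in its first component that lies in no block. Suppose that $(t,m')$ is recurrent for some best realizer $m'$ of $y$. Then the record $y+t$, obtained by appending the block $\{t\}$, is an \emph{extension} of $y$. It is realized by $m'$, and each of its realizers also realizes $y$. Hence:
\begin{itemize}
\item[(B)] If $y+t$ is an extension of $y$, then $\ell(y)$ is a prefix of $\ell(y+t)$.
\end{itemize}

\para{The record strategy.}
The memory states of the strategy $\tau$ are the realizable records, and the initial one is $(\{s_0\};\,)$. At $x$, it plays all actions that $\sigma$ plays at some best realizer of $x$. After action $a$ and observation $o$, it chooses among $x^{a,o}$ and all extensions of $x^{a,o}$. The current state always lies in the first component of the current record.

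\begin{lemma}\label{lem:record}
Every reachable recurrent class of $G\restr\tau$ has the same projection on $S$ as some $R_j$. In particular, $\tau$ is almost-sure winning.
\end{lemma}
\begin{proof}
Let $K$ be such a class. Choose $(s,x)\in K$ so that $x$ has as few blocks as possible and, subject to this, $\ell(x)$ is lexicographically least. Let $m$ be a best realizer of $x$.

\smallskip\noindent{\em Paths from $(s,m)$ can be followed in $K$.}
Consider a path $(s,m)=(s^0,m^0),\dots,(s^h,m^h)$ of $G\restr\sigma$ with actions $a^0,\dots,a^{h-1}$. Put $x^0=x$ and $x^{g+1}=(x^g)^{a^g,\gamma(s^{g+1})}$. We show by induction on $g$ that $(s^g,x^g)\in K$, that $\ell(x^g)=\ell(x)$, and that $m^g$ is a best realizer of $x^g$. If this holds for $g$, then $\tau$ plays $a^g$ at $x^g$, so $(s^{g+1},x^{g+1})\in K$. By the choice of $x$, no block is deleted in this step. By~(A), $m^{g+1}$ realizes $x^{g+1}$ with vector $\ell(x)$. By the choice of $x$ again, no smaller vector is possible.

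\smallskip\noindent{\em The current state lies in a block.}
Take such a path with $h\ge1$ and $(s^h,m^h)$ recurrent. If $s^h$ lies in no block of $x^h$, the last update can choose the extension $x^h+s^h$. So $K$ has an element whose state lies in a block of its record. Along each edge from such an element, the state remains in a block, and the position of this block does not increase. The position stays the same only if no block up to that position is deleted. Since $K$ is strongly connected, the position is a constant $i$ on $K$, and no edge of $K$ deletes one of the first $i$ blocks.

\smallskip\noindent{\em The class of that block is constant.}
By (A) and (B), the first $i$ entries of $\ell$ do not increase lexicographically along the edges of $K$. So they are constant on $K$. Let $j$ be the $i$-th entry. If $(s',x')\in K$ and $m'$ is a best realizer of $x'$, then $(s',m')\in R_j$. Hence the projection of $K$ is contained in that of $R_j$. In particular $(s,m)\in R_j$, so every element of $R_j$ is reachable from $(s,m)$. The first step of the proof then gives the reverse inclusion.
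\end{proof}

\subsection{Pure strategies}

A pure strategy can guess the current state and follow a path that is useful for that guess. We show that a short table of guesses, fixed in advance, is enough.

\begin{lemma}\label{lem:pure}
Let $\sigma$ have memory set $M$, let $U$ be a good set of $G\restr\sigma$, and let $(s_1,m_1)\in U$. Then some pure strategy with $O(n^4|M|\log(2n|M|))$ memory states is almost-sure winning from $s_1$.
\end{lemma}
\begin{proof}
For a color $c$, let $T_c$ be the set of recurrent states in $U$ that have color $c$ or whose class has no state of color $c$. Every state in $U$ has a path to $T_c$. For each $(s,m)\in U$ fix an outgoing edge $e_c(s,m)$, together with an action that produces it. If $(s,m)\notin T_c$, let it be the first edge of a shortest path to $T_c$.

A \emph{guess} for $m$ is a pair $(g,c)$ with $(g,m)\in U$ and $c\in D$. There are at most $n^2$ guesses for $m$. Let $h$ be an integer, and let $f(m,i)$ be a guess for $m$, for each $m$ that occurs in $U$ and each $i\in\mathbb Z_h$. The pure strategy $\sigma_f$ has memory states $(m,g,c,i)$ and starts at $(m_1,f(m_1,0),0)$. At $(m,g,c,i)$ it plays the action $a$ of the edge $e_c(g,m)$. Let $(g',m')$ be the target of this edge, and let $o$ be the next observation.
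\begin{itemize}
\item If $(g,m)\notin T_c$ and $o=\gamma(g')$, the new memory state is $(m',g',c,i)$.
\item Otherwise the strategy \emph{restarts}. It takes the first $m''\in\Supp(\sigma_u(m,o,a))$ in a fixed order and moves to $(m'',f(m'',i+1),i+1)$.
\end{itemize}
The pair formed by the true state and $m$ moves along edges of $G\restr\sigma$, so it stays in $U$. Between restarts the distance from $(g,m)$ to $T_c$ decreases, so every play restarts infinitely often.

Choose the values of $f$ independently and uniformly. Fix $(s,m)\in U$, $i\in\mathbb Z_h$ and a color $c$. Run $\sigma_f$ from state $s$ with memory $(m,f(m,i),i)$, and let the true state always move to its first possible successor in a fixed order. The first $h$ values of $f$ that this run consults have distinct second arguments. So each of them is independent of the run before it. With probability at least $n^{-2}$ it is the pair consisting of the true state and $c$. When this happens, the true state can instead follow the edges $e_c$, and $T_c$ is reached. Thus $T_c$ is unreachable with probability at most $e^{-h/n^2}$.

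There are at most $n^2|M|h$ choices of $(s,m,i,c)$. For a suitable $h=O(n^2\log(2n|M|))$ we have $n^2|M|h\,e^{-h/n^2}<1$. Hence for some $f$, every $T_c$ is reachable after every restart.

For this $f$, let $K$ be a reachable recurrent class of $G\restr\sigma_f$. It contains a restart, so its projection on $U$ meets every $T_c$. This projection therefore lies in one recurrent class of $U$ and contains every color of that class. So $K$ is winning. The number of memory states is at most $n^2|M|h$.
\end{proof}

\subsection{Lower bound}\label{sec:programs}

We describe POMDPs by programs that move pebbles. The same device is used in Section~\ref{sec:timelower}.

\para{Programs.}
A \emph{program} with $N$ cells and a nonempty color set $D_0$ is a finite directed multigraph with an initial vertex and no dead ends. Initially each cell holds one pebble. Each edge carries one of two operations:
\begin{itemize}
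\item $\Swap(i,i')$ exchanges the pebbles in cells $i$ and $i'$ (we allow $i=i'$);
\item $\Show(i,C)$, for $\emptyset\neq C\subseteq D_0$, shows the colors in $C$ to the pebble in cell $i$.
\end{itemize}
Let $\HH$ be a family of subsets of $D_0$ with $\emptyset\in\HH$. An infinite path from the initial vertex is \emph{accepting} if, for every pebble, the set of colors shown to it infinitely often is in $\HH$.

\para{The POMDP of a program.}
We regard the operations as permutations of the disjoint union $[N]\cup D_0$. A swap is a transposition or the identity. An edge $\Show(i,C)$ is subdivided into a path that applies the transposition $(i\ c)$ twice for each $c\in C$ in turn. Let $\Gamma$ be the subdivided graph. Take a set $Q$ of $O(\log|\Gamma|)$ control states, and give the vertices $v$ of $\Gamma$ distinct nonempty subsets $Q_v\subseteq Q$, all of the same size.

The POMDP is blind. Its states are $s_0$, an absorbing state $z$, and the elements of $[N]\cup D_0\cup Q$. Its actions are the edges of $\Gamma$. Every action leads from $s_0$ to $[N]\cup Q_{v_0}$, where $v_0$ is the initial vertex. An edge from $v$ to $v'$ acts on $[N]\cup D_0$ by its permutation. It leads from each state of $Q_v$ to $Q_{v'}$, and from each state of $Q\setminus Q_v$ to $z$.

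Each $c\in D_0$ has color $c$, the state $z$ has any color in $D_0$, and all other states have a new color $*$. The objective is $\F=\{C\cup\{*\}\mid C\in\HH\}$. Note that reaching $z$ is losing.

\begin{lemma}\label{lem:program}
A strategy is almost-sure winning in this POMDP iff, with probability~1, its actions after the first one form an accepting path.
\end{lemma}
\begin{proof}
The POMDP is blind, so we may fix the sequence of actions. Suppose it is not a path from $v_0$. At the first violation the path has arrived at a vertex $v$, and the action leaves a vertex $v'\ne v$. With positive probability the state is in $Q_v\setminus Q_{v'}$ and moves to $z$.

If the sequence is a path from $v_0$, then the play either stays in $Q$, which is winning, or follows one of the pebbles. Each pebble is followed with positive probability. The colors seen infinitely often are then $*$ and those shown to that pebble infinitely often.
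\end{proof}

\begin{lemma}\label{lem:mullerlower}
Let $2\le e\le N$ and $k\le\min\{N,\binom{e}{\lfloor e/2\rfloor}\}$. There is a blind POMDP with $N+e+O(\log N)$ states, $N^{O(1)}$ actions and a Muller objective with $e+1$ colors, in which almost-sure winning strategies exist and all have at least $(k/4)^N$ memory states.
\end{lemma}
\begin{proof}
Let $D_0=[e]$ and $\HH=\{C\subseteq D_0\mid |C|\le\lfloor e/2\rfloor\}$. Choose distinct sets $C_1,\dots,C_k\subseteq D_0$ of size $\lfloor e/2\rfloor$. No member of $\HH$ contains two of them. Choose $n_1+\dots+n_k=N$ so that $L=N!/(n_1!\cdots n_k!)$ is largest. There are at most $4^N$ multinomial coefficients of this form and their sum is $k^N$, so $L\ge(k/4)^N$.

To \emph{read} cell $i$, the program branches over $j\in[k]$, performs $\Show(i,C_j)$, and treats $j$ as the letter $w_i$ in that cell. The initial vertex is the head of a loop with two phases.
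\begin{enumerate}
\item \emph{(Census).} For $j=1,\dots,k$, branch over $n_j$ cells, one at a time and in increasing order, and perform $\Show(i,C_j)$ on each chosen cell $i$.
\item \emph{(Increment).} Using reads and swaps, replace $w_1\cdots w_N$ by its next rearrangement in cyclic lexicographic order, by the standard method~\cite{Knuth}. Find the largest $i$ with $w_i<w_{i+1}$, swap $w_i$ with the last letter larger than it, and reverse the part after position $i$. If there is no such $i$, reverse the whole word.
\end{enumerate}
All inner loops are bounded counting loops, so every path returns to the head, even if the branches taken are inconsistent. The program stores a constant number of integers of size at most $N$. Hence $|\Gamma|=N^{O(1)}$.

To win, give the letter $j$ to $n_j$ of the pebbles, for each $j$, keep track of the pebbles, and always branch according to their letters. This needs finite memory, and each pebble is shown only one set $C_j$.

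Now let $\sigma$ be almost-sure winning. After the first step, the triples (memory state, vertex of $\Gamma$, placement of the pebbles) form a finite Markov chain. Let $K$ be a reachable recurrent class of this chain. By Lemma~\ref{lem:program}, each pebble is shown at most one of the sets $C_j$ within $K$. A census shows each $C_j$ to $n_j$ distinct pebbles, so each pebble is shown exactly one $C_j$. Call $j$ its letter. Then all reads within $K$ return the true letter. Consequently all $L$ words with these letter counts occur in triples of $K$ at the head of the loop.

Suppose two such triples have the same memory state. A path of the memory graph that performs a census from one of them can also be taken from the other. A census names the letter in every cell, so the two triples have the same word. Hence $\sigma$ has at least $L$ memory states.
\end{proof}

\begin{theorem}\label{thm:muller}
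For POMDPs with $n$ states and a Muller objective $\F$ with $d$ colors, the following assertions hold.
\begin{enumerate}
\item If there is a finite-memory almost-sure winning strategy, then there is one with at most
\[
\bigl(\min\{\kappa(\F),n\}+2\bigr)^n\le\Bigl(\min\Bigl\{\tbinom{d}{\lfloor d/2\rfloor},n\Bigr\}+2\Bigr)^n
\]
memory states.
\item If there is a finite-memory positive winning strategy, then there is one with at most $2^n+n$ memory states.
\item In both cases the strategy can be made pure by multiplying the bound by $O(n^5\log(2n))$.
\item There is a constant $c>0$ such that the following holds for all large $n$ and all $d\ge2$. Some blind POMDP with at most $n$ states, $n^{O(1)}$ actions and at most $d$ colors has finite-memory almost-sure winning strategies, and all of them have at least $\bigl(c\min\{2^d/\sqrt d,n\}\bigr)^n$ memory states.
\end{enumerate}
\end{theorem}
\begin{proof}
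Items~1 and~2 follow from Lemmas~\ref{lem:char} and~\ref{lem:record}. Item~3 follows from Lemma~\ref{lem:pure}. For positive winning we apply that lemma to the second phase of the strategy in Lemma~\ref{lem:char}, as the first phase is already pure.

For $d=2$, item~4 is trivial when $c$ is small. For $d\ge3$, apply Lemma~\ref{lem:mullerlower} with $e=\min\{d-1,\lceil2\log_2n\rceil\}$, $N=n-O(\log n)$ and the largest permitted $k$. Then $k=\Omega(\min\{2^d/\sqrt d,n\})$. For large $n$ we have $(k/4)^N\ge(k/4)^n\,n^{-O(\log n)}\ge(k/8)^n$.
\end{proof}

\section{Strategy Complexity for Parity Objectives}\label{sec:parity}

This section proves the following theorem. Item~1 is the case $\kappa=1$ of Theorem~\ref{thm:muller}, so only the lower bounds remain.

\begin{theorem}\label{thm:parity}
For POMDPs with $n$ states, the following assertions hold.
\begin{enumerate}
\item For every parity or Streett objective, if there is a finite-memory almost-sure (resp.\ positive) winning strategy, then there is one with at most $3^n$ (resp.\ $2^n+n$) memory states.
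\item For every $n\ge6$ there is a blind POMDP with a coB\"uchi objective in which finite-memory almost-sure winning strategies exist and need at least $3^{n-4}-2^{n-4}$ memory states. There is also one with a B\"uchi objective in which finite-memory positive winning strategies exist and need at least $2^{n-3}-1$ memory states.
\item With at most $n^2$ actions, the lower bounds $3^{n-O(n/\log n)}$ and $2^{n-O(n/\log n)}$ hold in the same two settings.
\end{enumerate}
\end{theorem}

\subsection{Counters}

A \emph{counter} has $r$ registers, each holding a digit in $\{0,\dots,L-1\}$. The digits $u_1,\dots,u_r$ represent the \emph{value} $\sum_ju_jL^{j-1}$.

An \emph{instruction} $a$ has a domain $J\subseteq[r]$. In each register $j\in J$ it \emph{reads} a digit $a(j)$ and \emph{writes} a digit $a'(j)$. There are two kinds of instructions.
\begin{itemize}
\item The \emph{overflow} has $J=[r]$, reads $L-1$ everywhere, and writes $0$ everywhere.
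\item An \emph{increment} has an index $h$ with $[h]\subseteq J$. For $j<h$ it reads $L-1$ and writes $0$. In register $h$ it reads a digit smaller than $L-1$ and writes the next digit. For $j\in J$ with $j>h$ it writes the digit that it reads.
\end{itemize}
An instruction \emph{matches} a value $u$ if $a(j)=u_j$ for all $j\in J$. A set $\A$ of instructions is \emph{complete} if it matches every value. The overflow and the increments with $J=[h]$ are called \emph{basic}. There are $r(L-1)+1$ basic instructions, and they form a complete set.

In our POMDPs a strategy will be able to read a digit that is too small. The next lemma shows that this does not help.

\begin{lemma}\label{lem:counter}
Let $K$ be a finite strongly connected graph whose edges carry instructions from $\A$, at least one of them the overflow. Suppose that each vertex $m$ has digits $v_1(m),\dots,v_r(m)$ such that every edge $m\xrightarrow{a}m'$, where $a$ has domain $J$, satisfies
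\begin{equation}\label{eq:counter}
a(j)\le v_j(m)\ \text{ and }\ v_j(m')\le a'(j)\quad(j\in J),\qquad\quad v_j(m')\le v_j(m)\quad(j\notin J).
\end{equation}
Then $K$ has at least $L^r$ vertices, and $\A$ is complete.
\end{lemma}
\begin{proof}
Let $v(m)$ be the value with digits $v_j(m)$. An overflow edge leads from value $L^r-1$ to value $0$. For an increment edge,
\[
v(m')-v(m)\le\sum_{j\in J}\bigl(a'(j)-v_j(m)\bigr)L^{j-1}=1-\sum_{j\in J}\bigl(v_j(m)-a(j)\bigr)L^{j-1}.
\]
So the value rises by at most one, and it rises only if $a$ matches $v(m)$. Some path in $K$ leads from value $0$ to value $L^r-1$. For each $u<L^r-1$, this path has an edge from value $u$ to value $u+1$. Both claims follow.
\end{proof}

\subsection{Almost-sure winning for coB\"uchi objectives}

Let $b\ge2$ and $L=3^b-2^b$. List the pairs $(X,Y)$ with $\emptyset\ne Y\subseteq X\subseteq[b]$ as $(X_0,Y_0),\dots,(X_{L-1},Y_{L-1})$, in order of non-increasing $|X|+|Y|$. Then
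\begin{equation}\label{eq:order}
X_i\subseteq X_{i'}\ \text{ and }\ Y_i\subseteq Y_{i'}\quad\text{imply}\quad i'\le i .
\end{equation}

For a nonempty set $\A$ of instructions we define a blind POMDP $G_3(\A)$ with action set $\A$. It has $r(b+1)+3$ states: $s_0$, $y$, $z$, and the pairs $(j,q)$ with $j\in[r]$ and $q\in\{0\}\cup[b]$. The bad states of the coB\"uchi objective are $y$, $z$ and the states $(j,0)$. An instruction $a$ with domain $J$ acts as follows.
\begin{itemize}
\item From $s_0$ it leads to $y$ and to all states $(j,0)$. The state $z$ is absorbing.
\item From $y$, an increment leads to $y$, and the overflow leads to $y$ and $(1,0)$.
\item If $j\notin J$, the state $(j,q)$ does not move. If $j\in J$, its set of successors is
\[
\begin{cases}
\{j\}\times Y_{a'(j)}&\text{if }q\in Y_{a(j)},\\
\{j\}\times(X_{a'(j)}\cup\{0\})&\text{if }q=0\text{ or }q\in X_{a(j)}\setminus Y_{a(j)},\\
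\{z\}&\text{otherwise.}
\end{cases}
\]
\end{itemize}

\begin{lemma}\label{lem:G3}
The POMDP $G_3(\A)$ has an almost-sure winning strategy iff $\A$ is complete. Every such strategy has at least $L^r$ memory states.
\end{lemma}
\begin{proof}
Suppose $\A$ is complete. The \emph{counting strategy} stores a value $u$, initially $L^r-1$. It plays an instruction that matches $u$ and adds one to $u$ modulo $L^r$. After the first step, the state is always $y$ or a pair $(j,q)$ with $q\in\{0\}\cup X_{u_j}$. Once $q\in Y_{u_j}$ holds, it holds forever, and no further bad state is visited. Each overflow leaves $y$ with probability $1/2$. From a pair $(j,q)$, each overflow establishes $q\in Y_{u_j}$ with probability at least $1/(b+1)$. So the strategy is almost-sure winning.

Conversely, let $\sigma$ be almost-sure winning. Then $z$ is never reached. Let $K$ be a reachable bottom strongly connected component of the memory graph. The states $y$ and $(j,0)$ have self-loops under all actions. Hence $(y,m)$ and $((j,0),m)$ are reachable for all $m\in K$. Some edge of $K$ carries the overflow, for otherwise $\{y\}\times K$ would be a losing recurrent class.

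Fix $j$. The reachable states $((j,q),m)$ with $m\in K$ form a nonempty closed set, so they contain a recurrent class $R_j$. This class is winning, so it avoids $(j,0)$. Its memory states form a closed subset of $K$, and hence all of $K$. For $m\in K$ put
\[
X^j(m)=\{q\in[b]\mid((j,q),m)\text{ is reachable}\},\qquad Y^j(m)=\{q\in[b]\mid((j,q),m)\in R_j\}.
\]
The pair $(X^j(m),Y^j(m))$ occurs in our list. Let $v_j(m)$ be its index.

Consider an edge $m\xrightarrow{a}m'$ of $K$. If $j\notin J$, both sets for $m$ are contained in the corresponding sets for $m'$. If $j\in J$, then:
\begin{itemize}
\item $X^j(m)\subseteq X_{a(j)}$, because $z$ is not reached;
\item $Y^j(m)\subseteq Y_{a(j)}$, because $R_j$ avoids $(j,0)$;
\item $X_{a'(j)}\subseteq X^j(m')$, because $((j,0),m)$ is reachable;
\item $Y_{a'(j)}\subseteq Y^j(m')$, because $Y^j(m)$ is a nonempty subset of $Y_{a(j)}$.
\end{itemize}
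By~\eqref{eq:order}, these inclusions give~\eqref{eq:counter}. Lemma~\ref{lem:counter} completes the proof.
\end{proof}

\subsection{Positive winning for B\"uchi objectives}

Now let $b\ge2$ and $L=2^b-1$. List the nonempty subsets of $[b]$ as $X_0,\dots,X_{L-1}$ in order of non-increasing size. The blind POMDP $G_2(\A)$ has $rb+3$ states: $s_0$, $y$, an absorbing state $z$, and the elements of $[r]\times[b]$. The B\"uchi target is $\{y\}$. An instruction $a$ with domain $J$ acts as follows.
\begin{itemize}
\item From $s_0$ it leads to $y$.
\item If $j\notin J$, the state $(j,q)$ does not move. If $j\in J$ and $q\notin X_{a(j)}$, it moves to $z$.
\item An increment leads from each remaining state $(j,q)$ to $\{j\}\times X_{a'(j)}$, and from $y$ to $\{1\}\times X_{a'(1)}$.
\item The overflow leads from each remaining state $(j,q)$, and from $y$, to $\{y\}\cup([r]\times X_0)$.
\end{itemize}

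\begin{lemma}\label{lem:G2}
The POMDP $G_2(\A)$ has a positive winning strategy iff $\A$ is complete. Every such strategy has at least $L^r$ memory states.
\end{lemma}
\begin{proof}
If $\A$ is complete, the counting strategy keeps the state equal to $y$ or to a pair $(j,q)$ with $q\in X_{u_j}$. Each overflow leads to $y$ with probability $1/(rb+1)$, so the strategy wins.

Conversely, let $R$ be a winning recurrent class of some strategy. The state $y$ occurs in $R$, and $z$ and $s_0$ do not. The memory states that occur in $R$ form a bottom strongly connected component $K$ of the memory graph. Within $R$ only the overflow enters $y$, so some edge of $K$ carries the overflow.

Put $X^j(m)=\{q\mid((j,q),m)\in R\}$. At the target of an overflow edge of $K$, all these sets equal $X_0$. A nonempty set stays nonempty along an increment edge. So $X^j(m)\ne\emptyset$ for all $j$ and all $m\in K$. Let $v_j(m)$ be the index of $X^j(m)$.

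Along an edge $m\xrightarrow{a}m'$ of $K$ we have $X^j(m)\subseteq X^j(m')$ for $j\notin J$. For $j\in J$ we have $X^j(m)\subseteq X_{a(j)}$ and $X_{a'(j)}\subseteq X^j(m')$. This gives~\eqref{eq:counter}, and Lemma~\ref{lem:counter} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}, items~2 and~3]
Let $\A$ be the set of basic instructions. For item~2 take $r=1$, with $b=n-4$ in Lemma~\ref{lem:G3} and $b=n-3$ in Lemma~\ref{lem:G2}. For item~3 take $b=\lfloor\log_3n\rfloor$ and $r=\lfloor(n-3)/(b+1)\rfloor$, and pad with unreachable states. Then $|\A|\le rL\le n^2$. In the two constructions we have $L\ge3^{b-1}$ and $L\ge2^{b-1}$ respectively, and $(b-1)r=n-O(n/\log n)$.
\end{proof}

\section{Computational Complexity}\label{sec:time}

By Lemma~\ref{lem:char}, both decision problems reduce to finding certificates. We first compute the largest certificate in time almost linear in the number of markings. We then give conditional lower bounds. Here $\poly$ denotes a polynomial in the input size.

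\subsection{Computing the largest certificate}

If $W\subseteq W'$, then $H(W)$ is a subgraph of $H(W')$, and a vertex justified in $H(W)$ is also justified in $H(W')$. Hence a union of certificates is a certificate.

\begin{lemma}\label{lem:algo}
Let $\Lambda'$ be either $\Lambda$ or $\{\bot,j\}$ for some $j\in[k]$. Suppose that, given $i$, $c$ and $X\subseteq D$, one can test in polynomial time whether some $C\in\F_i$ satisfies $c\in C\subseteq X$. Then the largest certificate contained in $(\Lambda')^S$ can be computed in time $|\Lambda'|^{n+o(n)}\cdot|\Lambda'|^{O(1)}\cdot\poly$.
\end{lemma}
\begin{proof}
Start with $W=(\Lambda')^S$. While some vertex $(s,\lambda)$ of $H(W)$ is not justified, remove $\lambda$ from $W$. By monotonicity, no element of a certificate in $(\Lambda')^S$ is ever removed. The final set is a certificate, so it is the largest one.

The graph $H(W)$ has too many edges to be built explicitly, so we represent it by a sparse graph. For each marking $\lambda\in(\Lambda')^S$ and each $s$ with $\lambda(s)\ne\bot$, this graph has vertices $(s,\lambda)$ and $[s,\lambda]$, and a vertex $(s,\lambda,a)$ for each action $a$. It also has a target $\theta_c$ for each color $c$, and one further target $\theta_+$. Its edges are:
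\begin{enumerate}
\item $(s,\lambda)\to(s,\lambda,a)$, as long as $\lambda^{a,o}$ is defined and in $W$ for all $o$;
\item $(s,\lambda,a)\to[t,\lambda^{a,\gamma(t)}]$ for $t\in\Supp(\delta(s,a))$, if this marking is defined;
\item $[t,\mu]\to[t,\mu']$, if $\mu'$ is obtained from $\mu$ by raising a single entry;
\item as long as $\mu\in W$, edges from $[t,\mu]$ to $(t,\mu)$, to $\theta_{\col(t)}$, and, if $\mu(t)\ge1$, to $\theta_+$.
\end{enumerate}
There are at most $|\Lambda'|^{n+1}\cdot\poly$ edges. The edges of type~3 lead from $[t,\mu]$ to exactly the vertices $[t,\mu']$ with $\mu'\ge\mu$. Hence a vertex $v$ of $H(W)$ reaches $\theta_c$ iff $c\in\Col(v)$. It reaches $\theta_+$ iff it has a nonempty path in $H(W)$ to a vertex with a positive label.

Removing $\mu$ from $W$ only deletes edges. We find them from a precomputed list of the pairs $(\lambda,a)$ with $\lambda^{a,o}=\mu$ for some $o$. For each of the $d+1$ targets, we run the algorithm of Theorem~\ref{thm:known}(2) on the reversed graph. Each vertex of $H(W)$ is tested at the start and whenever it loses a target, so at most $d+2$ times. If it is not justified, its marking is queued for removal. The stated time bound follows.
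\end{proof}

\subsection{Conditional lower bounds}\label{sec:timelower}

For formulas with $V$ variables, ETH states that for some $\varepsilon>0$ there is no algorithm for 3-SAT with running time $2^{\varepsilon V}\poly$. SETH states that for every $\varepsilon>0$ there is a $q$ such that $q$-SAT has no algorithm with running time $2^{(1-\varepsilon)V}\poly$; see~\cite{IP}.

\begin{lemma}\label{lem:seth}
Assume SETH, and let $0<\varepsilon<1$. The almost-sure problem for coB\"uchi objectives cannot be solved in time $(3-\varepsilon)^n\poly$. The positive problem for B\"uchi objectives cannot be solved in time $(2-\varepsilon)^n\poly$.
\end{lemma}
\begin{proof}
Fix a large constant $b$, and let $L=3^b-2^b$ and $g=\lfloor\log_2L\rfloor$. Let $\varphi$ be a $q$-CNF formula with $V$ variables; we may assume that some assignment falsifies it. Distribute the variables among $r=\lceil V/g\rceil$ registers, at most $g$ to each. For each register, fix a surjection from the digits to the assignments of its variables. Every value then encodes an assignment, and every assignment is encoded.

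For each clause and each basic instruction, enlarge the domain of the instruction by the registers that hold the variables of the clause. Put into $\A$ all instructions on this domain that extend the basic one and read digits that falsify the clause. Then $|\A|\le|\varphi|\cdot rL^{q+1}$, which is polynomial. A value is matched iff its assignment falsifies some clause. By Lemma~\ref{lem:G3}, $G_3(\A)$ has an almost-sure winning strategy iff $\varphi$ is unsatisfiable.

This POMDP has $n=(b+1)V/g+O(1)$ states, and $(b+1)/g$ tends to $1/\log_23$ as $b$ grows. So for large $b$, depending only on $\varepsilon$, we have $(3-\varepsilon)^n=O(2^{(1-\varepsilon')V})$ with $\varepsilon'>0$ independent of $q$. An algorithm with the stated running time would thus contradict SETH. The second claim follows in the same way from Lemma~\ref{lem:G2}, with $L=2^b-1$.
\end{proof}

\begin{lemma}\label{lem:eth}
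Assume ETH. For some $\varepsilon>0$, the almost-sure problem for Muller objectives given by Boolean formulas cannot be solved in time $2^{\varepsilon dn}\poly$, even when $d=\Theta(n)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a 3-CNF formula with $V$ variables and no repeated or empty clauses. Put $N=\lceil\sqrt V\rceil$, and name the variables $x_{i,j}$ with $i,j\in[N]$. We build a program with $N$ cells and $D_0=[N]\times\{0,1\}$. Let $\HH$ consist of the sets that contain at most one of $(j,0)$ and $(j,1)$ for each $j$.

The vertices of the program are the clauses, arranged in a cycle. For each literal ``$x_{i,j}=\beta$'' of a clause, there is an edge $\Show(i,\{(j,\beta)\})$ from that clause to the next one. A satisfying assignment gives a periodic accepting path. Conversely, the literals chosen infinitely often on an accepting path are consistent and meet every clause.

By Lemma~\ref{lem:program}, the POMDP of this program has a finite-memory almost-sure winning strategy iff $\varphi$ is satisfiable. It has $n=3N+O(\log V)$ states and $d=2N+1$ colors, so $dn=O(V)$.
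\end{proof}

\begin{theorem}\label{thm:time}
For POMDPs with $n$ states and finite-memory strategies, the following assertions hold.
\begin{enumerate}
\item For parity objectives with any number of priorities, the almost-sure problem can be solved in deterministic time $3^{n+o(n)}\poly$, and the positive problem in deterministic time $2^{n+o(n)}\poly$. Under SETH, neither base can be replaced by a smaller constant.
\item For Muller objectives with $d$ colors, given by a list, a Boolean formula or a circuit, the almost-sure problem can be solved in time $2^{O(dn)}\poly$, and the positive problem in time $2^{n+d+o(n)}\poly$. Both problems are EXPTIME-complete. Under ETH, the almost-sure problem for formulas or circuits cannot be solved in time $2^{o(dn)}\poly$.
\end{enumerate}
When a winning strategy exists, the algorithms return a certificate that describes one.
\end{theorem}
\begin{proof}
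We combine Lemmas~\ref{lem:char} and~\ref{lem:algo}. For parity objectives take $k=1$. The test required by Lemma~\ref{lem:algo} asks whether $X$ contains $c$ and an even priority that is at most $c$. There are three labels for the almost-sure problem and two for the positive problem.

For Muller objectives, enumerate $\F$ and let $\F_1,\dots,\F_k$ be its one-element subfamilies. Then $k\le2^d$, and the test is immediate. The almost-sure problem takes one run with at most $2^d+2$ labels. The positive problem takes $k$ runs with two labels each. Since $d\le n$, both problems are in EXPTIME.

The lower bounds are Theorem~\ref{thm:known}(1) and Lemmas~\ref{lem:seth} and~\ref{lem:eth}.
\end{proof}

\begin{remark}
The algorithms of item~1 also apply to Streett objectives. The largest member of the Streett family inside $X$ is found by repeatedly removing from $X$ the sets $E_i$ for which $X\cap F_i=\emptyset$, which provides the test in Lemma~\ref{lem:algo}. For Rabin objectives with $k$ pairs, one family per pair gives memory $(k+2)^n$ and time $(k+2)^{n+o(n)}\poly$ for almost-sure winning.
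\end{remark}

\begin{remark}
For almost-sure winning of Muller objectives, Theorem~\ref{thm:muller} determines the base of the worst-case memory only up to a constant factor. We do not know the exact base for an arbitrary fixed family $\F$.
\end{remark}

\end{document}
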